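\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{\bf Nonlinear Stability of Homogeneous Energy Density for
Charged Systems in Palatini $f(R)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the homogeneous energy density of planar dust in an
electric field is stable in Maxwell-Palatini $f(R)$ gravity, for
comoving and tilted observers. The answer depends on
$\omega=\frac12\,d\ln f_R/d\ln\rho$ and not on the charge. If
$\omega<0$, with a zero of finite order at a de Sitter vacuum, every
expanding homogeneous planar solution is nonlinearly stable against
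perturbations without symmetry. The density contrast stays small for
all time, and the spacetime has a smooth future conformal boundary. If
$0<\omega<1/3$, there are exact solutions which start arbitrarily close
to the homogeneous one in $C^\infty$ and reach a fixed density contrast
in an arbitrarily short time, for every value of the charge. The
stability proof also gives smooth conformal boundaries for perfect
fluids with an asymptotic dust equation of state, a case left open by
Friedrich.
\end{abstract}
{\bf Keywords:} Gravitation; Self-gravitating systems; Nonlinear
stability.\\
{\bf PACS:} 04.20.Ex; 04.40.Nr; 04.50.Kd.

\section{Introduction}

General Relativity (GR) accounts for the observed acceleration of the
universe \cite{riess} only if a cosmological constant or an exotic
source is added. This has encouraged the study of more general
gravitational actions. In Palatini $f(R)$ gravity the metric and the
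connection are varied independently, and the curvature scalar becomes
an algebraic function of the trace of the matter tensor \cite{olmo}.
Density gradients therefore act directly on the geometry, and it is
natural to ask whether a homogeneous density can persist.

Herrera \cite{herrera} related the appearance of density inhomogeneity
to the Weyl tensor and to the fluid variables. Herrera \emph{et al.}
\cite{tilted} showed that a tilted observer sees an inhomogeneous dust
as a dissipative anisotropic fluid. These ideas were carried over to
Palatini gravity in \cite{ybb,tariq}. For plane symmetry, Bhatti and
Yousaf \cite{by} found that an electromagnetic field increases the
inhomogeneity. Yousaf \cite{yousaf} considered the models $R+\psi R^2$
and $R+\delta^4/R$ with tilted observers, and concluded that the charge
tends to stabilize a homogeneous density. That conclusion rests on an
identity for the Weyl scalar, and no perturbation is estimated.

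Koivisto and Kurki-Suonio \cite{kk} found that linear perturbations of
Palatini dust have an effective sound speed. Capozziello and Vignolo
\cite{cv} studied the local Cauchy problem by a conformal
transformation to the Einstein-Euler system. A negative squared sound
speed makes the linearized Euler equations ill posed \cite{fr}, and
M\'etivier \cite{metivier} proved nonlinear ill-posedness for general
non-hyperbolic first order systems.

In GR, Reula \cite{reula} obtained exponential decay of perturbations of
expanding flat models in a comoving frame. With a positive cosmological
constant, future stability is known for linear equations of state
\cite{rs,speck,fmo}, for dust \cite{hs,fdust} and for the
Maxwell-scalar system \cite{svedberg}. Liu and Wei \cite{lw} treated
Friedmann models for a class of fluids that includes polytropes of index
strictly between $1$ and $3$. Recently, Bernhardt \emph{et al.}
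\cite{bfw} treated index greater than $3$ without a cosmological
constant. Palatini dust corresponds to index at most $1$. It has an
\emph{asymptotic dust} equation of state in the sense of Friedrich
\cite{fasym}, who left open whether such fluids admit smooth conformal
boundaries.

In this paper we replace the conclusion of \cite{yousaf} by a nonlinear
stability criterion for general $f$. Section \textbf{2} contains the
field equations and the relations between the two observers. Section
\textbf{3} introduces the kinematical variables. In Section \textbf{4}
we find all charged planar solutions of homogeneous density
(Theorem~\ref{t1}), and prove their global stability for $\omega<0$
(Theorem~\ref{t2}) and their instability for $0<\omega<1/3$
(Theorem~\ref{t3}). The last section applies the results to particular
models.

\section{Palatini $f(R)$ Formalism}

We use signature $(-+++)$ and $\kappa=1$. For dust and a minimally
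coupled Maxwell field, the field equations are
\begin{equation}\label{pal}
f_R\hat R_{\mu\nu}-\tfrac12fg_{\mu\nu}=\rho u_\mu u_\nu+E_{\mu\nu},
\qquad \hat\nabla_\alpha(\sqrt{-g}f_Rg^{\mu\nu})=0,
\end{equation}
where $R=g^{\mu\nu}\hat R_{\mu\nu}$, $\rho>0$ and $E_{\mu\nu}$ is the
electromagnetic stress tensor. The trace gives $\rho=2f-Rf_R$. We work
on a \emph{branch}, by which we mean an open interval of $R$ where $f$
is smooth, $f_R>0$ and $f_R-Rf_{RR}\neq0$. There $R$ is a smooth
function of $\rho$.

Put $\Omega=\sqrt{f_R}$, $h=\Omega^2g$ and $e_0=u/\Omega$. The
connection is the Levi-Civita connection of $h$, and Eq.~\eqref{pal} is
equivalent to
\begin{equation}\label{ein}
G[h]=\sigma\,e_0^\flat\otimes e_0^\flat-Vh+E[h],\qquad
\sigma=\frac{\rho}{\Omega^4},\quad V=\frac{Rf_R-f}{2\Omega^4}.
\end{equation}
This describes a perfect fluid of density $\mu=\sigma+V$ and pressure
$-V$. Define
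\begin{equation}\label{omega}
\omega=\frac{d\ln\Omega}{d\ln\rho}
=\frac{\rho f_{RR}}{2f_R(f_R-Rf_{RR})},\qquad
n=e^\nu=\frac{\rho}{\Omega^3}.
\end{equation}
Then $d\nu/d\ln\rho=1-3\omega$. We assume $\omega<1/3$ throughout, so
that $n$ can replace $\rho$. Since $dV/d\ln\rho=\omega\sigma$, we find
\begin{equation}\label{thermo}
\sigma=\frac n\Omega,\quad \frac{d\mu}{d\nu}=\sigma,\quad
\frac{dV}{d\nu}=-c^2\sigma,\quad
c^2=-\frac{d\ln\Omega}{d\nu}=-\frac{\omega}{1-3\omega}.
\end{equation}
Thus $c^2$ is the squared sound speed. It lies in $(0,1/3)$ for
$\omega<0$, and it is negative for $0<\omega<1/3$.

The planar geometry of \cite{yousaf} is
\begin{equation}\label{metric}
g=-dt^2+B^2(t,z)(dx^2+dy^2)+C^2(t,z)dz^2,\qquad u=\partial_t,
\end{equation}
with an electric field $\fs/B^2$ along $z$ and a comoving current, so
that $\dot\fs=0$. Dots and primes denote derivatives in $t$ and $z$. The
total matter tensor is conserved with respect to $g$ \cite{koivisto},
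and $u$ is geodesic in \eqref{metric}. The Lorentz force, which is
proportional to $\fs\fs'$, must therefore vanish. Hence the charge $\fs$
is constant. Accordingly, the Maxwell field is source free in all that
follows.

\subsection{Relations between Comoving and Non-comoving Reference Frames}

An observer moving along $z$ with velocity $\chi$ measures the same
electric field. For the dust, this observer finds the total density,
energy flux and longitudinal pressure
\begin{equation}\label{tilt}
\tilde\rho=\frac{\rho}{1-\chi^2},\qquad \tilde q=-\chi\tilde\rho,
\qquad \tilde P_z=\chi^2\tilde\rho .
\end{equation}
We use the same $f$ for both observers, since the action does not depend
on the observer. For any prescribed $\chi$, the relative perturbation of
each nonzero quantity in \eqref{tilt} equals that of $\rho$. Our results
on the relative perturbation of $\rho$ therefore hold for the tilted
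radiating fluid as well.

\section{Kinematical Quantities}

No symmetry is assumed in this section. Let $t$ be the $g$-proper time
along the dust lines, measured from an initial surface, and let the
spatial coordinates $x^I$ be comoving. Then $e_0=\Omega^{-1}\partial_t$.
Complete $e_0$ to an $h$-orthonormal frame by Fermi transported vectors
$e_i=e_i^\mu\partial_\mu$. These need not be tangent to the slices
$t=\mathrm{const}$, so the dust may be tilted and may rotate. With
$\nabla$ the connection of $h$, write
\[
\nabla_0e_0=a_ie_i,\quad \nabla_0e_i=a_ie_0,\quad
\nabla_ie_0=K_{ij}e_j,\quad \nabla_ie_j=K_{ij}e_0+\Gamma_{ijl}e_l,
\]
and put $\Gamma_{ijl}=\epsilon_{jlp}N_{ip}$ and $\Theta=K_{ii}$. The
commutators are
\begin{equation}\label{comm}
[e_0,e_i]=a_ie_0-K_{ij}e_j,\qquad
[e_i,e_j]=2K_{[ij]}e_0+2\Gamma_{[ij]l}e_l .
\end{equation}
The conservation laws of \eqref{ein} and the first commutator give
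\begin{equation}\label{euler}
e_0\nu=-\Theta,\qquad a_i=e_i\ln\Omega=-c^2e_i\nu,\qquad
e_0(e_i^\mu)=-K_{ij}e_j^\mu .
\end{equation}

Let $R_{\alpha\beta\gamma\delta}=h(R(e_\alpha,e_\beta)e_\gamma,e_\delta)$,
and let $k_{ij}=K_{ij}-H\delta_{ij}$ for a constant $H$. A star denotes
a bilinear expression with constant coefficients. Substitution of the
connection gives
\begin{align}
R_{0i0j}&=e_0K_{ij}-e_ia_j+K_{il}K_{lj}+a*(a,N),\label{r1}\\
\tfrac12\epsilon_{jlp}R_{0ilp}&=e_0N_{ij}+K_{il}N_{lj}+K*a,\label{r2}\\
R_{lp0j}&=e_lk_{pj}-e_pk_{lj}+k*(a,N),\label{r3}\\
R_{ijlp}&=e_i\Gamma_{jlp}-e_j\Gamma_{ilp}+K_{jl}K_{ip}-K_{il}K_{jp}+N*N.
\label{r4}
\end{align}
The matrix $M_{ij}=\frac14\epsilon_{ilp}\epsilon_{jl'p'}R_{lpl'p'}$ is
symmetric. The algebraic symmetries of the curvature, together with
Eq.~\eqref{ein}, yield
\begin{align}
&\Ric_{00}=-R_{0i0i}=\tfrac12\sigma-V+E_{00},\qquad
\Ric_{0i}=R_{ji0j}=E_{0i},\label{ric0}\\
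&\Ric_{ij}=R_{0i0j}+M_{ij}+G_{00}\delta_{ij}
=(\tfrac12\sigma+V)\delta_{ij}+E_{ij},\label{ric1}
\end{align}
where $G_{00}=-M_{ii}=\mu+E_{00}$. The antisymmetric part of the left
side of \eqref{r2} is $-\frac12\epsilon_{ijl}E_{0l}$.

\section{Equations of Motion}

\subsection{Homogeneous Energy Density}

For the metric \eqref{metric}, put $r=\Omega B$, $X=\Omega C$ and
$e_3=X^{-1}\partial_z$. Define
\[
U=e_0\ln r,\quad W=e_3\ln r,\quad K=e_0\ln X,\quad a=a_3,\quad
Q=\frac{\fs^2}{8\pi r^4}.
\]
The expansion is $\Theta=K+2U$ and the shear is $\Sigma=K-U$. The $00$,
$03$ and $33$ components of \eqref{ein} and the Raychaudhuri equation
form a complete set:
\begin{align}
&U^2+2KU-2e_3W-3W^2=\mu+Q,\label{p1}\\
&e_0W=(a-W)U,\quad\text{or equivalently}\quad e_3U=\Sigma W,\label{p2}\\
&2e_0U=W^2+2aW-3U^2+V+Q,\label{p3}\\
&e_0\Theta=e_3a+a^2+2aW-\tfrac13\Theta^2-\tfrac23\Sigma^2
-\tfrac12\sigma+V-Q.\label{p4}
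\end{align}
If $W\equiv0$, then $U$ cannot vanish on an open set. Otherwise
\eqref{p1} and \eqref{p3} would give $\mu+Q=V+Q=0$ there, and hence
$\sigma=0$.

\begin{theorem}\label{t1}
Consider a solution \eqref{metric} on a coordinate rectangle, with
$\fs\ne0$. If $\rho'\equiv0$, then $B$ and, after a change of $z$, also
$C$ depend only on $t$. If $\omega$ has no zero, then
\[
\rho'\equiv0\quad\Longleftrightarrow\quad (f_RB^2)'\equiv0 .
\]
\end{theorem}

\begin{proof}
If $\rho'\equiv0$, then $a=0$, and $\Omega$ and $\Theta$ depend only on
$t$. By \eqref{p4}, so does $\frac23\Sigma^2+Q$. From
$\Sigma=\Theta-3U$ and \eqref{p2} we have $e_3\Sigma=-3\Sigma W$, while
$e_3Q=-4QW$. Therefore
\[
W(\Sigma^2+Q)=0 .
\]
Since $Q>0$, we get $W\equiv0$. Then $r$, $U$ and $K$ depend only on
$t$, so $X$ is a product of a function of $t$ and a function of $z$.
Conversely, if $W\equiv0$, then $aU=0$ by \eqref{p2}. As $U\ne0$ on a
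dense set, $a=\omega\,e_3\ln\rho$ vanishes everywhere.
\end{proof}

We call a solution that is independent of $z$ \emph{homogeneous}, allow
$\fs=0$ as well, and mark its variables by a bar. Such solutions exist
for every density and charge: choose $U\neq0$ initially and solve
\eqref{p1} for $K$. We take $x,y,z$ periodic, so that space is a torus
$\mathbb T^3$.

Suppose now that the branch covers $0\le\rho\le\rho_0$ and that $R>0$ at
$\rho=0$. Dividing \eqref{pal} by a constant, we arrange $\Omega(0)=1$.
Define $H>0$ by $3H^2=V(0)=R(0)/4$. Let $\bar\rho(0)=\rho_0$ and
$\bar\Theta(0)>0$. We follow the argument of Wald \cite{wald}.
Equation \eqref{p1} reads
\begin{equation}\label{fried}
\Theta^2-9H^2=3(\mu-3H^2)+3Q+\Sigma^2 .
\end{equation}
By \eqref{thermo}, $\mu>3H^2$. Hence $\bar\Theta>3H$ and the density
decreases. Equation \eqref{p4} bounds $\bar\Theta$ above, and
\eqref{fried} then bounds $\bar Q$ and $\bar\Sigma$. Thus the solution
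exists for all $t\geq0$, and $\bar\rho$ passes through every value in
$(0,\rho_0]$, whatever the charge.

\subsection{The Stable Regime}

\begin{theorem}\label{t2}
Let the branch cover $[0,\rho_0]$, with $R(0)>0$ and $\omega<0$ on
$(0,\rho_0]$. Let $\omega$ vanish to finite order at $\rho=0$, as it
does when $f$ is analytic. Take a homogeneous solution with
$\bar\rho(0)=\rho_0$, $\bar\Theta(0)>0$ and any charge and shear.

Consider smooth Cauchy data for \eqref{ein} (metric, second fundamental
form, density, velocity, electric and magnetic fields) which satisfy the
constraints and lie at distance $\varepsilon$ from the homogeneous data
in the Sobolev space $\sH^4(\mathbb T^3)$. If $\varepsilon$ is small
enough, the following statements hold.
\begin{enumerate}
\item[(a)] The solution exists on $[0,\infty)\times\mathbb T^3$, and $g$
and $h$ are future causally geodesically complete.
\item[(b)] $\sup_{t\ge0}\|\rho/\bar\rho-1\|_{\sH^3}\lesssim\varepsilon$,
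and $\rho/\bar\rho$ converges as $t\to\infty$.
\item[(c)] With $\xi=e^{-Ht}$, the metrics $\xi^2g$ and $\xi^2h$ extend
smoothly and non-degenerately to the spacelike boundary $\xi=0$. The
function $\xi^{-3}\rho$ extends smoothly and is positive there.
\end{enumerate}
\end{theorem}

The difficulty is that $c\to0$ in the future, so the acoustic part of
the equations degenerates. We weight the density gradient by $c$, in the
spirit of Makino \cite{makino}, and combine it with the curl form of the
tetrad equations due to Estabrook \emph{et al.} \cite{erw} and Buchman
and Bardeen \cite{bb}. That form does not damp the expansion, so we
include the Raychaudhuri equation as well. The reduction to a damped
symmetric hyperbolic system follows the strategy of \cite{reula}.

\begin{proof}
\emph{Step 1: variables.} By hypothesis, $c^2=n^Jc_*(n)^2$ for an
integer $J\geq1$ and a smooth function $c_*>0$, on an interval slightly
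larger than $[0,\bar n(0)]$. Hence $c$ and
$\gamma=d\ln c/d\nu=J/2+O(n)$ are smooth functions of
$\varrho=\sqrt n$. Put
\[
\theta=\Theta-3H=k_{ii},\qquad b_i=c\,e_i\nu,\qquad
\cY=(k_{ij},N_{ij},\theta,b_i,\mathfrak E_i,\mathfrak B_i,\varrho,e_i^\mu),
\]
where $\mathfrak E$ and $\mathfrak B$ are the electric and magnetic
fields in the frame. We write $\cQ$ for any smooth function of $\cY$,
without derivatives, that vanishes to second order at $\cY=0$. Examples
are $\sigma$, $V-3H^2$, $\Omega-1$, $E_{\alpha\beta}$ and $a_i=-cb_i$.

\emph{Step 2: a symmetric system.} Differentiating $a_j=-cb_j$ gives
\[
e_ia_j=-c\,e_ib_j-\gamma b_ib_j .
\]
No negative power of $c$ appears. Also
$e_ia_j-e_ja_i=[e_i,e_j]\ln\Omega=\cQ$, because
$e_0\ln\Omega=c^2\Theta$. Hence $e_ia_j=-c\,e_jb_i+\cQ$. From
\eqref{comm} and \eqref{euler} we obtain
\[
e_0b_i+c\,e_i\theta=(c^2-\gamma)\Theta b_i-K_{ij}b_j .
\]
Equations \eqref{r3} and \eqref{ric0} give the momentum constraint
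$e_jk_{ij}=e_i\theta+\cQ$, and Eq.~\eqref{r4} gives
\[
M_{ij}=\epsilon_{ilp}e_lN_{pj}-H^2\delta_{ij}
-H(\theta\delta_{ij}-k_{ji})+\cQ .
\]
Using these relations, we find that every solution satisfies
\begin{align}
e_0k_{ij}+\epsilon_{ilp}e_lN_{pj}+c\,e_jb_i
&=-H(2k_{ij}+k_{ji}-k_{ll}\delta_{ij})+\cQ,\label{s1}\\
e_0N_{ij}-\epsilon_{ilp}e_lk_{pj}&=-HN_{ij}+\cQ,\label{s2}\\
e_0\theta+c\,e_ib_i&=-2H\theta+\cQ,\label{s3}\\
2e_0b_i+c\,e_jk_{ij}+c\,e_i\theta&=-(2+3J)Hb_i+\cQ,\label{s4}\\
e_0\mathfrak E_i-\epsilon_{ijl}e_j\mathfrak B_l&=-2H\mathfrak E_i+\cQ,\\
e_0\mathfrak B_i+\epsilon_{ijl}e_j\mathfrak E_l&=-2H\mathfrak B_i+\cQ,\\
e_0\varrho=-\tfrac32H\varrho+\cQ,\qquad e_0(e_i^\mu)&=-He_i^\mu+\cQ.
\label{s7}
\end{align}
Here \eqref{s1} is \eqref{ric1}, and \eqref{s3} is the first equation in
\eqref{ric0}. Equation \eqref{s2} follows by comparing \eqref{r2} with
its transpose, evaluated by \eqref{r3}. Equation \eqref{s4} is twice the
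equation for $b_i$, with the momentum constraint used on one of the two
gradient terms.

The system has the form $A^0e_0\cY+A^i(\varrho)e_i\cY=-L\cY+\cQ$. The
matrices $A^i$ are symmetric, $L$ is constant, and $A^0$ is the identity
except for a factor $2$ on $b$. When $\theta=k_{ll}$, the pair
$(k,\theta)$ contributes
\[
H\big(3k_{(ij)}k_{(ij)}+k_{[ij]}k_{[ij]}+\theta^2\big)
\ge H(|k|^2+\theta^2)
\]
to $\cY\cdot L\cY$. Consequently
\begin{equation}\label{damp}
\cY\cdot L\cY\ge H\,\cY\cdot A^0\cY\qquad\text{whenever }\theta=k_{ll}.
\end{equation}
This linear condition also holds for differences and derivatives of
solutions. In coordinates the system becomes
\begin{equation}\label{sys}
\cA^\mu(\cY)\partial_\mu\cY=-L\cY+\cQ(\cY),\qquad
\cA^0=\frac{A^0}{\Omega}+A^ie_i^0,\quad \cA^I=A^ie_i^I .
\end{equation}
We use it only to estimate actual solutions of \eqref{ein}, so no
propagation of constraints is needed.

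\emph{Step 3: the background.} Since $c^2>0$, we have $V\le3H^2$. Then
\eqref{p4} gives $e_0\bar\theta\le-2H\bar\theta$, with $\bar\theta>0$.
By \eqref{fried}, $\bar\Sigma$, $\bar Q$ and $\bar n$ tend to zero, and
therefore $\bar\cY\to0$. Now \eqref{damp} shows that
$y=(\bar\cY\cdot A^0\bar\cY)^{1/2}$ satisfies $\dot y\le(-H+O(y))y$.
Thus $y$ is integrable, and
$|\bar\cY|+|\partial_t\bar\cY|\lesssim e^{-Ht}$.

\emph{Step 4: the energy estimate.} Choose the initial frame by the
Gram-Schmidt process. After time derivatives are eliminated by the Euler
equations and Fermi transport, $\cY(0)$ is a smooth function of the data
and their first derivatives. So $Z=\cY-\bar\cY$ obeys
$\|Z(0)\|_{\sH^3}\lesssim\varepsilon$, and
\[
\cA^\mu(\cY)\partial_\mu Z=-LZ+\big[\cQ(\cY)-\cQ(\bar\cY)\big]
-\big[\cA^0(\cY)-\cA^0(\bar\cY)\big]\partial_t\bar\cY .
\]
Assume that $\|Z\|_{\sH^3}\le\delta_0e^{-Ht}$ on $[0,T)$, with
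$\delta_0$ small. Since $\bar e_i^0=0$, the matrix $\cA^0$ is uniformly
positive and the slices are spacelike. For $m\ge3$ put
\[
\mathcal E_m^2=\sum_{|\alpha|\le m}\int_{\mathbb T^3}
\partial^\alpha Z\cdot\cA^0\partial^\alpha Z .
\]
Apply $\cA^0\partial^\alpha(\cA^0)^{-1}$ to the equation for $Z$, and
integrate by parts. By the Moser inequalities \cite{taylor}, the
commutators and the two brackets are bounded in $L^2$ by a multiple of
$(e^{-Ht}+\|Z\|_{C^1})\|Z\|_{\sH^m}$. The matrices
$\partial_\mu\cA^\mu$ and $\cA^0-A^0$ are $O(e^{-Ht}+\|Z\|_{C^1})$. With
\eqref{damp} and the embedding $\sH^3\subset C^1$, we get
$\dot{\mathcal E}_m\le(-H+C_me^{-Ht})\mathcal E_m$. Hence
\begin{equation}\label{decay}
\|Z(t)\|_{\sH^m}\le C_m'e^{-Ht}\|Z(0)\|_{\sH^m},
\end{equation}
with constants independent of $T$. For small $\varepsilon$, the case
$m=3$ strictly improves our assumption.

\emph{Step 5: global existence.} We use the standard local theorem
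\cite{cb}: smooth data for the Einstein-Maxwell-Euler equations which
satisfy the constraints, with $\sigma>0$ and $0<c^2<1$, have a smooth,
geometrically unique local development. If $T<\infty$, then
\eqref{decay} and \eqref{sys} extend $\cY$ smoothly to $t=T$. Both
$\varrho$ and $\det(e_i^I)$ remain nonzero, since they solve linear
homogeneous transport equations with bounded coefficients. The local
theorem then continues the solution past $T$. Hence \eqref{decay} holds
for all $t\ge0$.

Let $p^0e_0+p^ie_i$ be the tangent of a future causal $h$-geodesic with
affine parameter $\tau$. Then
\[
\frac{dp^0}{d\tau}=-K_{ij}p^ip^j-p^0a_ip^i\le(|k|+|a|)(p^0)^2,
\]
and $dt/d\tau$ is comparable to $p^0$. Since $|k|+|a|$ is integrable in
$t$, $p^0$ is bounded. Thus $\tau\to\infty$ as $t\to\infty$. The same
argument applies to $g$, for which the acceleration vanishes and
$K_{ij}$ is replaced by $\Omega(K_{ij}-c^2\Theta\delta_{ij})$. This
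proves (a).

By \eqref{euler}, $\partial_t(\nu-\bar\nu)=\bar\Omega\bar\Theta-\Omega\Theta$,
which is $O(\varepsilon e^{-Ht})$ in $\sH^3$. Integration and
$\rho=n\Omega^3$ give (b). Statement (c) is proved in Appendix B.
\end{proof}

\begin{corollary}\label{c1}
Consider the Einstein-Maxwell-Euler equations of GR with $\Lambda>0$, a
source free Maxwell field and an asymptotic dust equation of state
$p=\rho^{J+1}w(\rho)$. Here $J\geq1$ is an integer, $w$ is smooth,
$w(0)>0$, and $0<dp/d\rho<1$ on $(0,\rho_0]$. Then the conclusions of
Theorem~\ref{t2} hold, with $h$ the spacetime metric.
\end{corollary}

\begin{proof}
Define $n$ by $dn/n=d\rho/(\rho+p)$ and $n/\rho\to1$ as $\rho\to0$. Then
$n/\rho$ is smooth and positive. Put $\sigma=\rho+p$, $\Omega=n/\sigma$
and $V=\Lambda-p$. The first equation of \eqref{ein} holds, and so does
\eqref{thermo} with $c^2=dp/d\rho=n^Jc_*^2$. The proof used no other
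property of the matter.
\end{proof}

\subsection{The Unstable Regime}

The next result needs no assumption on the vacuum or on the sign of the
expansion.

\begin{theorem}\label{t3}
Take a homogeneous solution with any charge, and a time $t_1$ at which
$0<\omega<1/3$ and $\bar U\neq0$. There is an $\eta>0$ with the
following property. For every large $\lambda$ there is a smooth solution
\eqref{metric} on $t_1\le t\le t_\lambda$, with the same charge and with
period $2\pi/\lambda$ in $z$, such that
\begin{enumerate}
\item[(a)] $t_\lambda-t_1=O(\lambda^{-1/2})$;
\item[(b)] its data at $t_1$ differ from the homogeneous data by
$O(\lambda^me^{-\sqrt\lambda/2})$ in $C^m$, for every $m$;
\item[(c)] $\max_z\rho/\min_z\rho\ge e^{2\eta}$ at $t=t_\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: an elliptic problem.} Scale $z$ so that
$\bar n\bar r^2\bar X=1$, and look for solutions with $X=1/(nr^2)$. We
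treat $\nu,r,U,W$ as independent unknowns and put $K=-e_0\nu-2U$. We
impose $e_0\ln r=U$, the first form of \eqref{p2}, \eqref{p3} and
\eqref{p4}. By Appendix A, the remaining equations hold if they hold at
$t_1$. To ensure this, we require at $t_1$
\begin{equation}\label{data}
r=\bar r,\quad U=\bar U,\quad W=0,\quad
\dot\nu=-\Omega(\nu)\,\frac{\mu(\nu)+\bar Q+3\bar U^2}{2\bar U}.
\end{equation}
Equation \eqref{p4} becomes
\[
\ddot\nu+v^2\nu''=\Psi,\qquad v^2=-c^2\Omega^2n^2r^4>0 .
\]
Here $\Psi$ is a polynomial of degree two in $(\dot\nu,\nu',r')$, whose
coefficients are smooth functions of $(\nu,r,U,W)$.

Let $v_1=\bar v(t_1)$, $s=\lambda v_1(t-t_1)$ and $\zeta=\lambda z$. We
work on the cylinder $0\le s\le S=\sqrt\lambda$,
$\zeta\in\mathbb R/2\pi\mathbb Z$, which gives (a). Put $w=\nu-\bar\nu$
and $Z=(\ln(r/\bar r),U-\bar U,W)$, and let $\langle\cdot\rangle$ denote
the mean in $\zeta$. We shall solve
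\begin{equation}\label{bvp}
\begin{gathered}
w_{ss}+w_{\zeta\zeta}=F_1,\qquad Z_s-(0,0,\alpha w_\zeta)=F_2,\\
w_s=F_3,\quad\langle w\rangle=0,\quad Z=0\quad\text{at }s=0,\\
w-\langle w\rangle=\eta\cos\zeta\quad\text{at }s=S .
\end{gathered}
\end{equation}
The constant $\alpha$ is the background value of $-c^2\Omega nr^2U/v_1$
at $t_1$, and
\[
F_1=(1-v^2/v_1^2)w_{\zeta\zeta}+(\Psi-\bar\Psi)/(\lambda v_1)^2 .
\]
The term $F_2=F_2(s,w,w_\zeta,Z)$ is the remainder in the three
transport equations, and $F_3=F_3(w)$ comes from \eqref{data}.

Each $F_i$ is a smooth function of $s$ and of the unknowns and their
derivatives appearing in it, with bounds uniform in $\lambda$. It
vanishes when these arguments vanish. Its linear part has coefficients
$O(\lambda^{-1/2})$, together with their $s$-derivatives. Indeed, each
such coefficient either contains $1/\lambda$ or is the change of a
background quantity over a time $O(\lambda^{-1/2})$.

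\emph{Step 2: a linear estimate.} Let $\|\phi\|_m$ be the $\sH^m$ norm of
$e^{(S-s)/2}\phi$ on the cylinder. For given $F_i$, problem \eqref{bvp}
is uniquely solvable by Fourier series. We claim that, uniformly in
$S\geq1$,
\begin{equation}\label{lin}
\|w\|_4+\|Z\|_3\lesssim\|F_1\|_2+\|F_2\|_3
+e^{S/2}\|F_3\|_{\sH^{5/2}}+\eta .
\end{equation}
By subtracting extensions of the boundary data, supported near the two
ends, we may take $F_3=\eta=0$. Let $w^\circ=w-\langle w\rangle$.
Multiplication by $-e^{S-s}w^\circ$ gives
\[
\iint e^{S-s}\big(|\nabla w^\circ|^2-w^\circ w^\circ_s\big)
=-\iint e^{S-s}w^\circ F_1 .
\]
Since $\int(w^\circ)^2d\zeta\le\int(w^\circ_\zeta)^2d\zeta$, the left
side is at least $\frac12\|w^\circ\|_0^2$. Hence
$\|w^\circ\|_0\le2\|F_1\|_0$. Now apply the usual interior, Neumann and
Dirichlet estimates \cite{taylor} on overlapping cylinders of unit
length, and sum with the weights. This gives
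$\|w^\circ\|_4\lesssim\|F_1\|_2$. Finally, $\langle w\rangle$ and $Z$ are
found by integration from $s=0$. This operation has norm at most $2$ for
$\|\cdot\|_0$, because $\int_0^\infty e^{-s/2}ds=2$. Thus \eqref{lin}
holds.

\emph{Step 3: the nonlinear problem.} The weight is at least $1$, and
$\sH^2$ is an algebra in two dimensions. So
$\|\phi_1\phi_2\|_m\lesssim\|\phi_1\|_m\|\phi_2\|_m$ for $m\geq2$,
uniformly in $S$. The map $(w,Z)\mapsto(F_1,F_2,F_3)$ is therefore smooth
near zero between the spaces in \eqref{lin}, with derivatives bounded
uniformly in $\lambda$. It vanishes at zero, and on a ball of radius
$O(\eta)$ its Lipschitz constant is $O(\eta+\lambda^{-1/2})$. For a
small fixed $\eta$ and all large $\lambda$, the contraction principle
gives a unique small solution, and $\|w\|_4+\|Z\|_3\lesssim\eta$.

For higher regularity we use the parameter argument of Angenent
\cite{angenent}. Replace $\cos\zeta$ by $\cos(\zeta+\vartheta)$. The
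fixed point is smooth in $\vartheta$, with derivatives bounded uniformly
in $\lambda$. By uniqueness, it is the translate of the original
solution. Hence
\[
\|\partial_\zeta^mw\|_4+\|\partial_\zeta^mZ\|_3\le C_m
\qquad\text{for every }m .
\]
The equations express $w_{ss}$ and $Z_s$ through terms with fewer
$s$-derivatives, so the solution is smooth up to the boundary.

At $s=0$ the weight gives $|\partial_\zeta^mw|\lesssim C_me^{-S/2}$. By
\eqref{data}, all the data are smooth functions of $w(0,\cdot)$, and (b)
follows. At $s=S$ the oscillation of $\nu$ is exactly $2\eta$. Since
$0<d\nu/d\ln\rho<1$, the oscillation of $\ln\rho$ is at least $2\eta$.
This is (c).
\end{proof}

An expanding homogeneous solution with $R(0)>0$ passes through all lower
densities, and $\bar U\ne0$ at a dense set of times. The two theorems
therefore give the following criterion.

\begin{corollary}\label{c2}
Let $f$ be analytic on a branch covering $[0,\rho_0]$, with $R(0)>0$ and
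$\omega<1/3$. Consider an expanding homogeneous solution of initial
density $\rho_0$. If $\omega<0$ on $(0,\rho_0]$, it is stable in the
sense of Theorem~\ref{t2} for every charge. If $\omega>0$ somewhere on
$(0,\rho_0]$, it is unstable at some time in the sense of
Theorem~\ref{t3} for every charge.
\end{corollary}

\section{Summary}

We have studied the homogeneous energy density of planar dust in an
electric field, in Palatini $f(R)$ gravity. A nonzero charge restricts
the solutions of homogeneous density to Bianchi type I. Whether these
are stable is decided by $\omega$. The charge can change the constants
in our estimates, but it does not enter the criterion. By
Eq.~\eqref{tilt}, the same holds for tilted observers.

Equation \eqref{omega} makes the criterion easy to apply.
\begin{itemize}
\item For $f=R+\psi R^2$ with $\psi>0$, we have
$\omega=\psi\rho/(1+2\psi\rho)$. The homogeneous density is unstable
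whenever $\psi\rho<1$.
\item For $f=R+\delta^4/R$, put $y=\delta^4/R^2$. Then
$\omega=y(1+3y)/[(1-y)(1-3y)]$, and the homogeneous density is unstable
whenever $y<(\sqrt{73}-7)/12$.
\item For $f=R-\delta^4/R$ on the branch $R>0$, the vacuum is at
$R=\sqrt3\,\delta^2$, and $f_{RR}<0$. Every expanding homogeneous
solution is stable. The same is true of $f=R-2\Lambda+\psi R^2$ with
$\Lambda>0$ and $\psi<0$, as long as $f_R>0$.
\end{itemize}
The first two are the models of \cite{yousaf}. In the ranges where they
are close to GR, no amount of charge stabilizes them.

In GR itself, Corollary~\ref{c1} gives future stability and a smooth
conformal boundary for asymptotic dust fluids near the homogeneous
planar models. These include the flat Friedmann models, and the fluids
include the polytrope of index $1$. This answers the question of
\cite{fasym} on smooth boundaries for an open set of data. We have not
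continued the solutions through the boundary.

Some cases remain outside our theorems. One is the borderline case where
$\omega\le0$ has a zero at positive density. Another is $\omega<0$
without a de Sitter vacuum. We have also not treated perturbations that
carry an electric current, or dissipation other than that seen by a
tilted observer.

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A}

In Step 1 of the proof of Theorem~\ref{t3}, the remaining equations are
$D_1=D_2=D_3=0$, where
\begin{gather*}
D_1=e_3\ln r-W,\qquad D_2=e_3U-(K-U)W,\\
D_3=2e_3W+3W^2-U^2-2KU+\mu+Q .
\end{gather*}
They hold at $t_1$ by \eqref{data}. We have $[e_0,e_3]=ae_0-Ke_3$ and
\[
e_3V=\sigma a,\quad e_0\mu=-\sigma\Theta,\quad e_0Q=-4UQ,\quad
e_3Q=-4Q(W+D_1).
\]
Equations \eqref{p3} and \eqref{p4} give
\begin{align*}
I_1&:=e_3W+e_0U=\tfrac12D_3-W^2-U^2+KU+aW-\tfrac12\sigma,\\
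I_2&:=e_3a-e_0K=K^2-a^2-U^2+W^2+\tfrac12\sigma+2Q .
\end{align*}
Differentiation yields $e_0D_1=D_2-KD_1$ and
\begin{align*}
e_0D_2&=(W+a)I_1+WI_2-(3U+K)e_3U+\tfrac12\sigma a\\
&\quad-2Q(W+D_1)-(K-U)(a-W)U,\\
e_0D_3&=2UI_2-2(U+K)I_1+2(a-W)e_3U\\
&\quad+(2a+6W)(a-W)U-\sigma\Theta-4QU .
\end{align*}
On substituting $I_1$, $I_2$ and $e_3U=D_2+(K-U)W$, all terms without a
$D_i$ cancel:
\begin{align*}
e_0D_2&=\tfrac12(W+a)D_3-(3U+K)D_2-2QD_1,\\
e_0D_3&=2(a-W)D_2-(U+K)D_3 .
\end{align*}
This is a linear homogeneous ordinary differential system along each
dust line, so the $D_i$ vanish identically.

\section*{Appendix B}

We prove Theorem~\ref{t2}(c). Let $\cO_p$ denote the functions which are
$O(\xi^p)$ together with all their derivatives in $t$ and $x^I$. By
\eqref{decay} and \eqref{sys}, $\cY\in\cO_1$. A \emph{polynomial} will
mean a polynomial in $\xi$ with smooth coefficients on $\mathbb T^3$.

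We use the following fact, which follows by integrating
$\partial_t(\xi^{-m}y)$. Suppose that $(\partial_t+mH)y=P+\cO_p$, where
$p\neq m$ and $P$ is a polynomial with no $\xi^m$ term. Then $y$ is a
polynomial modulo $\cO_p$. This polynomial contains only the powers
present in $P$ and, if $p>m$, the power $\xi^m$.

Let $F=(\mathfrak E,\mathfrak B)$ and let $k^\circ$ be the trace free
part of $k$. Write $D$ for constant linear combinations of the $e_i$,
and $\ell(a)$ for a linear function of $a$. The equations of Section 3
and Maxwell's equations give
\begin{align}
(e_0+H)e_i^\mu&=-k_{ij}e_j^\mu,\qquad (e_0+3H)n=-\theta n,\label{b1}\\
(e_0+H)N&=Dk+k*(a,N)+\ell(a)+F*F,\label{b2}\\
(e_0+2H)F&=DF+(k,a,N)*F,\label{b3}\\
(e_0+2H)\theta&=Da+a*(a,N)+k*k+F*F+V-3H^2-\tfrac12\sigma,\label{b4}\\
(e_0+3H)k^\circ&=DN+Da+(a,N)*(a,N)+F*F-\theta k^\circ,\label{b5}\\
(e_0+6H)\theta&=DN+Da+(a,N)*(a,N)+F*F-\theta^2\nonumber\\
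&\quad+3(V-3H^2+\tfrac12\sigma).\label{b6}
\end{align}
The last two are the trace free part and the trace of
$\Ric_{ij}=R_{0i0j}+R_{lijl}$. Replacing $e_0$ by $\partial_t$ in the
equation for a variable $y$ multiplies the right side by $\Omega$ and
adds a multiple of $(\Omega-1)y$.

By \eqref{b1}, $\partial_t\ln(\xi^{-3}n)\in\cO_1$. Hence $n$ and
$\Omega-1$ lie in $\cO_3$, and $a\in\cO_4$. The right sides of
\eqref{b5} and \eqref{b6} lie in $\cO_2$, so $k\in\cO_2$. In \eqref{b3},
$F\in\cO_p$ puts the right side in $\cO_{p+1}$. This gives successively
$F\in\cO_{3/2}$, $F\in\cO_2$ and $F=\xi^2F_{(2)}+\cO_3$. Equations
\eqref{b1} and \eqref{b2} now yield
\[
e_i^\mu=\xi e^\mu_{i(1)}+\cO_3,\qquad N=\xi N_{(1)}+\cO_3,\qquad
n=\xi^3n_{(3)}+\cO_5 .
\]
There are no $\xi^2$ terms in $e_i^\mu$ or $N$. The right side of
\eqref{b5} is therefore $\xi^2$ times a smooth function on
$\mathbb T^3$, modulo $\cO_4$. It has no resonant term $\xi^3$. The
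right side of \eqref{b4} lies in $\cO_3$, so it has no resonant term
$\xi^2$. Thus none of \eqref{b1}--\eqref{b5} has a resonant term, and
$k$ is a polynomial modulo $\cO_4$.

Suppose that $e_i^\mu,N,F,k$ are polynomials modulo $\cO_p$ and that $n$
is a polynomial modulo $\cO_{p+1}$. We have shown this for $p=3$. Every
term on the right of \eqref{b1}--\eqref{b5} is a product of at least two
factors in $\cO_1$, or a smooth function of $n$. These right sides are
therefore polynomials modulo $\cO_{p+1}$, and $\theta n$ is a polynomial
modulo $\cO_{p+2}$. The fact above raises $p$ by one. By induction, all
variables have differentiable expansions to every order, and so they are
smooth in $(\xi,x^I)$ up to $\xi=0$.

It follows that the $\xi^2h$-orthonormal frame
\[
\xi^{-1}e_0=-\frac H\Omega\,\partial_\xi,\qquad
\xi^{-1}e_i=\xi^{-1}e_i^I\partial_I-He_i^0\partial_\xi
\]
is smooth up to $\xi=0$. By \eqref{b1}, the logarithms of $\xi^{-3}n$
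and of $|\det(\xi^{-1}e_i^I)|$ have integrable time derivatives, so
these quantities have nonzero limits. Since $e_i^0\to0$, the vectors
$\xi^{-1}e_i$ span the tangent space of $\xi=0$, which is therefore
spacelike. As $\Omega$ is smooth and positive, (c) follows.

\end{document}
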